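\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb,enumitem}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\newlist{thmlist}{enumerate}{1}
\setlist[thmlist]{label=\textup{(\roman*)}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\mathbf{R}\!\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\Lo}{\otimes^{\mathbf{L}}}
\newcommand{\bir}{\mathrm{bir}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}

\title{Birational pre-closure and big Cohen--Macaulay algebras}
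\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

\subsection{}
Let $R$ be a noetherian domain and $J$ an ideal. Recall from \cite{MMRS} that the \emph{birational pre-closure} of $J$ is the ideal
\[
J^{\bir}=\bigcup_Y\ker\bigl(R\to H^0(R/J\Lo_R\RG(Y,\sO_Y))\bigr),
\]
where $Y\to\Spec R$ runs over the proper birational morphisms. In characteristic zero a single resolution of singularities computes it, and it is the \emph{Hironaka pre-closure} of Epstein--McDonald--R.G.--Schwede \cite{EMRS}. It satisfies the Brian\c{c}on--Skoda containment over every such ring \cite[Prop.~4.8]{MMRS}. Whether it is a closure operation, that is, whether $(J^{\bir})^{\bir}=J^{\bir}$, was left open in \cite{EMRS}. It is still treated as a pre-closure in the recent papers \cite{RVS,Die}.

We show that the answer is no. Over any field of characteristic $\ne2$, a counterexample is
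\[
J=\bigl(x^3yz,\ xy^3z+z^2(y^3+z^3),\ xyz^3-y^2(y^3+z^3)\bigr)\subset k[x,y,z]/(x^4+y^4+z^4).
\]
Repeating the operation a fixed number of times does not help: on the cone over a smooth plane curve of degree at least $4$, no iterate is idempotent. We also determine exactly when idempotence holds on a normal Cohen--Macaulay local ring, in characteristic zero or in dimension two. For a surface singularity with resolution $Y$, the condition is that $H^1(Y,\sO_Y)$ be free over $R/\Ann H^1(Y,\sO_Y)$.

\subsection{}
We then construct a replacement in characteristic zero. Killing the higher cohomology of the algebra $\RG(Y,\sO_Y)$ produces an ordinary $R$-algebra $B$, which turns out to be big Cohen--Macaulay at every prime. The closure $J\mapsto JB\cap R$ is independent of all choices and contains every iterate of $J^{\bir}$. It commutes with localization, respects products, captures colons, satisfies the Brian\c{c}on--Skoda theorem, and is trivial exactly on rational singularities (Theorem~\ref{thm:B}). For comparison, the Koszul--Hironaka closure of \cite{EMRS} is idempotent but does not respect products.

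The existence of big Cohen--Macaulay algebras in characteristic zero is due to Hochster--Huneke \cite{HH}; see also \cite{Sch}. The constructions known to us pass through positive characteristic. Ours starts instead from Roberts's observation that $\RG(Y,\sO_Y)$ is a Cohen--Macaulay complex \cite{Rob,IMSW}. The algebra it gives is flat over the whole locus of rational singularities.

\subsection{}
Sect.~\ref{sec:pointed} treats pre-closures defined by a module with a base point, and shows that ideals suffice to compare them. In Sect.~\ref{sec:bir} we apply this to $J^{\bir}$. The criterion for idempotence is Theorem~\ref{thm:main}, the example above is verified in Proposition~\ref{prop:example}, and the iterates are treated in Proposition~\ref{prop:iterates}. The algebra $B$ is constructed in Sect.~\ref{sec:big}. Complexes are graded cohomologically throughout.

\section{Pointed modules}\label{sec:pointed}

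\subsection{}
The formalism of this subsection is standard; compare the free realizations of \cite{Pre} and the closure--interior duality of \cite{ER}.

\subsubsection{}
Let $R$ be a noetherian ring. A \emph{pointed module} is a finitely generated module $A$ with an element $a\in A$. For any module $M$ put
\[
0^A_M=\{v\in M: v\otimes a=0\text{ in }M\otimes A\},\qquad
\tau_A(M)=\{\varphi(a):\varphi\in\Hom(A,M)\}.
\]
For a submodule $N\subset M$, let $N^A$ be the preimage of $0^A_{M/N}$. Thus $J^A=\{r\in R: ra\in JA\}$ for an ideal $J$.

The submodule $\tau_A(M)$ is functorial in $M$. In particular, the condition $\tau_A(M)=M$ passes to quotients. A pointed homomorphism $(A',a')\to(A,a)$ exists if and only if $a\in\tau_{A'}(A)$, and then $\tau_A(M)\subset\tau_{A'}(M)$ for all $M$.

\subsubsection{}\label{sss:duality}
Suppose that $R$ is local, let $E$ be the injective hull of the residue field, and write $M^\vee=\Hom(M,E)$. The dual of $M\to M\otimes A$ is the evaluation map $\Hom(A,M^\vee)\to M^\vee$. Hence
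\[
(M/0^A_M)^\vee=\tau_A(M^\vee)\qquad\text{inside }M^\vee .
\]

\subsubsection{}\label{sss:Pn}
Let $(P,p)$ be a pointed module. We define pointed modules $P_n$, starting with $P_1=P$. Given $P_n$, choose generators $g_1,\dots,g_r$ and put
\[
P_{n+1}=(P_n\oplus P^{\oplus r})/\langle g_i-p^{(i)}\rangle,
\]
where $p^{(i)}$ is the base point of the $i$th copy of $P$. The base point of $P_{n+1}$ is that of $P_n$, and we still call it $p$.

A homomorphism $P_n\to M$ extends to $P_{n+1}$ if and only if its image lies in $\tau_P(M)$. By induction $\tau_{P_n}=\tau_P^n$. When $R$ is local, \ref{sss:duality} then shows that $N\mapsto N^{P_n}$ is the $n$th iterate of $N\mapsto N^P$.

If $R\xrightarrow{p}P$ is injective with cokernel $Q$, then $P_n\to P_{n+1}$ is injective with cokernel $Q^{\oplus r}$. So if $R$ is a domain and $Q$ is torsion-free, every $P_n$ is torsion-free.

\subsection{}
In this subsection $(R,\m)$ is a Cohen--Macaulay local domain of dimension $d\ge2$ with canonical module $\omega$. The first lemma is a case of Hochster's results on small cofinite irreducibles \cite{Hoc}, for which we include a direct proof.

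\begin{lem}\label{lem:irreducible}
Let $A$ be a finitely generated torsion-free module and $s\ge1$. There is a homomorphism $A\to E$ whose image has finite length and whose kernel lies in $\m^sA$.
\end{lem}

\begin{proof}
The module $A$ embeds in some $\omega^{\oplus r}$, so by Artin--Rees we may assume $A=\omega^{\oplus r}$. Take a system of parameters $y_1,\dots,y_d\in\m^s$ and put $\mathfrak q=(y_1^r,y_2^r,y_3,\dots,y_d)$. Then $\omega/\mathfrak q\omega$ embeds in $E$. Consider
\[
\omega^{\oplus r}\to\omega/\mathfrak q\omega,\qquad (w_0,\dots,w_{r-1})\mapsto\sum_i y_1^iy_2^{r-1-i}w_i .
\]
If $(w_i)$ is in the kernel, the sum lies in $(y_1,y_2)^r\bar\omega$, where $\bar\omega=\omega/(y_3,\dots,y_d)\omega$. The sequence $y_1,y_2$ is regular on $\bar\omega$, hence quasi-regular. So each $w_i$ lies in $(y_1,\dots,y_d)\omega$.
\end{proof}

\begin{prop}\label{prop:ideals}
Let $(A,a)$ and $(A',a')$ be pointed modules, with $A$ torsion-free. If $J^{A'}\subset J^A$ for every $\m$-primary ideal $J$, then there is a pointed homomorphism $A'\to A$.
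\end{prop}

\begin{proof}
Fix $s$, and let $N\subset E$ be the image of a map as in Lemma~\ref{lem:irreducible}. Then $N=(R/J)^\vee$ for an ideal $J$ of finite colength, so $\tau_A(N)\subset\tau_{A'}(N)$ by \ref{sss:duality}. The image of $a$ in $N$ therefore lies in $\tau_{A'}(N)$. Since $N$ surjects onto $A/\m^sA$, we get a pointed homomorphism $A'\to A/\m^sA$.

Choose a presentation $R^u\to R^v\to A'\to0$ and a lift of $a'$ to $R^v$. Evaluation on the relations and on this lift gives a linear map $\Lambda\colon A^{\oplus v}\to A^{\oplus u}\oplus A$. We have shown that $(0,a)$ lies in $\operatorname{im}\Lambda+\m^s(A^{\oplus u}\oplus A)$ for every $s$. By Krull's intersection theorem it lies in $\operatorname{im}\Lambda$, which is the assertion.
\end{proof}

\section{The birational pre-closure}\label{sec:bir}

\subsection{The criterion for idempotence}

\subsubsection{}\label{sss:facts}
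Call a domain $R$ \emph{admissible} if it is excellent, has a dualizing complex, and either contains $\mathbf Q$ or has dimension at most $2$. We use the following facts about such rings.
\begin{enumerate}[label=(\alph*)]
\item Every proper birational morphism to $\Spec R$ is dominated by a projective resolution of singularities $Y$ \cite{Tem,Lip}.
\item For a projective birational morphism $\rho\colon Y'\to Y$ of regular excellent schemes, $\sO_Y\simeq\mathbf R\rho_*\sO_{Y'}$ \cite{CR}. Hence $\Gamma:=\RG(Y,\sO_Y)$ is independent of the resolution.
\item Grauert--Riemenschneider vanishing holds: $H^i(Y,\omega_Y)=0$ for $i>0$ \cite{Mur,Lip}. Put $\omega'=H^0(Y,\omega_Y)$. If $R$ is local of dimension $d$ with normalized dualizing complex $D$, Grothendieck duality gives $\RHom(\Gamma,D)\simeq\omega'[d]$.
\end{enumerate}
By (a) and (b), $J^{\bir}/J$ is the kernel of $R/J\to H^0(R/J\Lo\Gamma)$. The same formula with $M/N$ in place of $R/J$ defines the pre-closure of a submodule $N\subset M$. We say that $R$ has rational singularities if $R\simeq\Gamma$.

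\subsubsection{}
Let $R$ be admissible and normal. Represent $\Gamma$ by a bounded above complex $(F^\bullet,\partial)$ of finite free modules, and put
\[
P=\operatorname{coker}(F^{-1}\to F^0).
\]
Let $p\in P$ be the class of $1\in H^0(\Gamma)=R$. There is an exact sequence
\[
0\to R\xrightarrow{p}P\xrightarrow{\partial^0}Q\to0,\qquad Q=\partial^0(F^0)\subset F^1 .
\]
We write $\tau$ for $\tau_P$.

\begin{lem}\label{lem:P}
The birational pre-closure is the operation $N\mapsto N^P$. Moreover, for every module $M$,
\[
\Hom_{D(R)}(\Gamma,M)=\Hom(P,M)/\bigl(\Hom(F^1,M)\circ\partial^0\bigr),
\]
and restriction along $R\to\Gamma$ sends the class of $\varphi$ to $\varphi(p)$.
\end{lem}

\begin{proof}
The module $H^0(M\otimes F^\bullet)$ is a submodule of $M\otimes P$, and the natural map from $M$ sends $v$ to $v\otimes p$. The second assertion is the computation of $H^0(\Hom(F^\bullet,M))$.
\end{proof}

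\subsubsection{}\label{sss:setup}
Now let $(R,\m)$ be admissible, local, normal and Cohen--Macaulay, of dimension $d\ge2$ and with canonical module $\omega$. Write $(-)^\dagger=\RHom(-,\omega)$. By \ref{sss:facts}(c), the dual of $R\to\Gamma$ is the trace inclusion $\omega'\subset\omega$. Take $F^\bullet$ to be \emph{minimal}, and define two ideals:
\[
\fb=\Ann(\omega/\omega'),\qquad \fc=\text{the ideal of entries of }\partial^0\colon F^0\to F^1 .
\]
The next lemma says in particular that $P^\dagger\to\omega'$ is a minimal Cohen--Macaulay approximation in the sense of \cite{AB}.

\begin{lem}\label{lem:CM}\leavevmode
\begin{thmlist}
\item The module $P$ is maximal Cohen--Macaulay.
\item If $N$ is maximal Cohen--Macaulay, then $\Hom_{D(R)}(\Gamma,N)\to N$ is injective, and
\[
\tau(N)=\{v\in N:\lambda(v)\in\omega'\text{ for all }\lambda\in\Hom(N,\omega)\}.
\]
In particular $\tau(\omega)=\omega'$.
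\item We have $\tau(\omega')=\omega'$.
\item Every pointed endomorphism of $P$ is surjective.
\end{thmlist}
\end{lem}

\begin{proof}
(i) Since $\Gamma$ has no negative cohomology, there is an exact triangle $F^{\ge1}\to\Gamma\to P$. The complex $(F^{\ge1})^\dagger$ lies in negative degrees and $\Gamma^\dagger=\omega'$ lies in degree $0$. So $P^\dagger$ has no cohomology in positive degrees.

(ii) Duality identifies the map with the inclusion $\Hom(N^\dagger,\omega')\subset\Hom(N^\dagger,\omega)=N$. Its image is $\tau(N)$ by Lemma~\ref{lem:P}.

(iii) An element of $\omega'$ is a map $\sO_Y\to\omega_Y$. Applying $\RG$ gives a map $\Gamma\to\omega'$ that sends $1$ to this element.

(iv) Let $\varphi(p)=p$. By (i) and (ii), the class of $\varphi-\mathrm{id}$ in $\Hom_{D(R)}(\Gamma,P)$ is zero. So $\varphi-\mathrm{id}$ factors through $\partial^0\colon P\to F^1$, whose image lies in $\m F^1$. Thus $\varphi\equiv\mathrm{id}$ modulo $\m P$, and Nakayama's lemma applies.
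\end{proof}

\begin{thm}\label{thm:main}
Let $R$ be as in \ref{sss:setup}.
\begin{thmlist}
\item\label{it:criterion} The following are equivalent: the birational pre-closure is idempotent on $\m$-primary ideals; it is idempotent on all submodules of all modules; $\fc\subset\fb$. When they hold, $J^{\bir}=(JP:_RP)$ for every ideal $J$.
\item\label{it:isolated} Suppose that $R$ has rational singularities away from $\m$, and put $H=H^{d-1}(Y,\sO_Y)$. Then idempotence holds if and only if $H$ is annihilated by the entries of the $(d-1)$st differential in its minimal free resolution.
\item\label{it:surface} If $d=2$, idempotence holds if and only if $H$ is free over $R/\Ann H$. If $R$ is also Gorenstein and $H\ne0$, this means that $R/\Ann H$ is Gorenstein.
\item\label{it:DB} Idempotence holds at isolated Cohen--Macaulay Du Bois singularities of complex varieties.
\item\label{it:cone} At the vertex of the cone over a smooth hypersurface of degree $e$ in $\mathbf P^d$, idempotence holds if and only if $e\le d+1$.
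\item\label{it:product} Let $X_1,X_2$ be normal Cohen--Macaulay complex varieties, and let $x_i\in X_i$ be closed points at which the singularities are not rational. Then idempotence fails on $X_1\times X_2$ at $(x_1,x_2)$.
\end{thmlist}
\end{thm}

By \ref{it:product}, applied to two cones over plane cubics, one cannot omit the word ``isolated'' from \ref{it:DB}. We prove the theorem in Subsect.~\ref{ssec:proof}.

\subsection{Proof of Theorem~\ref{thm:main}}\label{ssec:proof}

\subsubsection{Proof of \ref{it:criterion}}
Suppose idempotence holds on $\m$-primary ideals. By \ref{sss:Pn} and Proposition~\ref{prop:ideals} there is a pointed map $P_2\to P$, hence a pointed map $P\to\tau(P)$. Lemma~\ref{lem:CM}(iv) gives $\tau(P)=P$.

Conversely, suppose $\tau(P)=P$. Every map $P\to M$ then lands in $\tau(M)$, so $\tau^2=\tau$. By \ref{sss:duality} the pre-closure is idempotent on all submodules. Every element of $P$ is the image of $p$ under an endomorphism, so $rp\in JP$ implies $rP\subset JP$.

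It remains to compare the conditions $\tau(P)=P$ and $\fc\subset\fb$. By Lemma~\ref{lem:CM}(i) and (ii), the first says that every $\lambda\colon P\to\omega$ has image in $\omega'$. The images of the maps $\mu\circ\partial^0$, for $\mu\colon F^1\to\omega$, generate $\fc\omega$. So the first condition implies the second.

Now assume $\fc\omega\subset\omega'$ and let $\lambda\colon P\to\omega$. Since $\lambda(p)\in\tau(\omega)=\omega'=\tau(\omega')$, there is $\lambda'\colon P\to\omega'$ with $\lambda'(p)=\lambda(p)$. By Lemmas~\ref{lem:P} and~\ref{lem:CM}(ii), $\lambda-\lambda'=\mu\circ\partial^0$ for some $\mu$. Hence $\lambda(P)\subset\omega'+\fc\omega=\omega'$.

\subsubsection{Proof of \ref{it:isolated}}\label{sss:cone}
The module $\omega/\omega'$ has finite length. Dualizing $\omega'\to\omega\to\omega/\omega'$ shows that the cone of $R\to\Gamma$ is $(\omega/\omega')^\vee[1-d]$. So $H=(\omega/\omega')^\vee$ and $\fb=\Ann H$, and $\Gamma$ is the cone of a map $H[-d]\to R$.

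Let $G_\bullet$ be the minimal free resolution of $H$. In degrees $-1,0,1$ this cone is
\[
G_d\to R\oplus G_{d-1}\to G_{d-2}.
\]
Up to sign, the second map is zero on $R$ and is the differential of $G_\bullet$ on $G_{d-1}$. Only the component $G_d\to R$ can fail to be minimal. So the cone is the direct sum of $F^\bullet$ and a contractible complex in degrees $-1,0$. Therefore $\fc$ is the ideal of entries of $G_{d-1}\to G_{d-2}$.

\subsubsection{Proof of \ref{it:surface} and \ref{it:DB}}
The entries of a minimal presentation matrix of $H$ lie in $\Ann H$ if and only if $H$ is free over $R/\Ann H$. If $R$ is Gorenstein, then $H=(R/\fb)^\vee$ is the canonical module of $R/\fb$. This proves \ref{it:surface}.

For \ref{it:DB}, choose a log resolution that is an isomorphism away from $\m$, with reduced exceptional divisor $Z$. The Du Bois condition says that $H^0(Y,\omega_Y(Z))=\omega$ \cite[Thm.~1.1]{KSS}. Since $\m\sO_Y\subset\sO_Y(-Z)$, we get $\m\omega\subset\omega'$. Thus $\fc\subset\m\subset\fb$.

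\subsubsection{Proof of \ref{it:cone}}\label{sss:hyp}
Let $V$ be the hypersurface, work with its graded coordinate ring $R$, and put $a=e-d-1$. Blowing up the vertex resolves the cone, so
\[
H=\bigoplus_{q\ge0}H^{d-1}(V,\sO(q)).
\]
By Serre duality, $H$ is the graded dual of $R/\m^{a+1}$, shifted so that $H_0$ is dual to $R_a$. If $a\le0$, then $\m H=0$ and \ref{it:isolated} gives idempotence.

Suppose $a\ge1$, so that $\Ann H=\m^{a+1}\subset\m^2$. Tate's resolution $L_\bullet$ of the residue field $k$ contains the Koszul complex on the coordinates $x_0,\dots,x_d$, with basis elements $\epsilon_0,\dots,\epsilon_d$ in degree one. Each $L_i$ is generated in degrees $\ge i$. The element $\eta\in H_0$ dual to the monomial $x_0^a$ is killed by $x_1,\dots,x_d$. So $\eta\otimes\epsilon_1\wedge\dots\wedge\epsilon_{d-1}$ is a nonzero cycle in $H\otimes L_\bullet$, of internal degree $d-1$. It is not a boundary, because $H\otimes L_d$ lies in degrees $\ge d$.

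Hence $G_{d-1}$ has a generator of degree $d-1$. As $G_{d-2}$ is generated in degrees $\ge d-2$, the differential has a nonzero linear entry. That entry does not annihilate $H$.

\subsubsection{Proof of \ref{it:product}}
Use subscripts $1,2$ for the objects attached to the two factors. The product of resolutions is a resolution. So $F^\bullet$ is a localization of $F_1^\bullet\otimes_{\mathbf C}F_2^\bullet$, and $\fc\supset\fc_1R$. Here $\fc_1\ne0$: otherwise the pointed module of $X_1$ would be $(R_1,1)$, and Lemma~\ref{lem:CM}(ii) would give $\omega_1'=\omega_1$.

On the other hand, $\omega'$ is a localization of $\omega_1'\otimes_{\mathbf C}\omega_2'$, and $\omega_2'\neq\omega_2$. So $\omega/\omega'$ surjects onto $\omega_1$, viewed as a module over $R/\m_2R=R_1$. Hence $\fb\subset\m_2R$, and $\fc\not\subset\fb$. \qed

\subsection{Cones over plane curves}

\subsubsection{}
Let $C$ be a smooth plane curve of degree $e\ge4$ and genus $\gamma$ over a field $k$. Let $R$ be its homogeneous coordinate ring, and $\m$ the irrelevant ideal. By \ref{sss:hyp}, $H=H^1(Y,\sO_Y)$ is the shifted graded dual of $k[x,y,z]/(x,y,z)^{e-2}$. Dualizing the Eagon--Northcott resolution of this quotient shows that $H$ has $\gamma$ generators in degree $0$ and that its relations are linear.

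Forming the cone of \ref{sss:cone} with graded modules gives an exact sequence of graded modules
\[
0\to R\xrightarrow{p}P\to Q\to0,\qquad Q=\ker(R^{\oplus\gamma}\to H).
\]
Here $p$ has degree $0$ and $Q$ is generated in degree $1$. Since $R$ is Gorenstein, Lemma~\ref{lem:CM}(ii) gives $\tau(R)=\Ann H=\m^{e-2}$.

\subsubsection{}
Let $J$ be an $\m$-primary ideal with homogeneous generators of degrees $d_i$. As in Brenner's work on tight closure \cite{Bre}, we use the syzygy bundle $\sS$, defined by
\[
0\to\sS\to\bigoplus_i\sO_C(-d_i)\to\sO_C\to0,
\]
and the connecting map $\delta\colon R_q\to H^1(\sS(q))$. The kernel of $\delta$ is $J_q$. The ideal $J^{\bir}=J^P$ is homogeneous.

\begin{lem}\label{lem:cup}
An element $r\in R_q$ lies in $J^{\bir}$ if and only if $\delta(r)$ lies in the image of the cup product
\[
H^0(\sS(q))\otimes H^1(\sO_C)\to H^1(\sS(q)).
\]
\end{lem}

\begin{proof}
The sheaf $\sP$ associated with $P$ is an extension of $\sO_C^{\oplus\gamma}$ by $\sO_C$. Since $P$ is maximal Cohen--Macaulay, $P=\bigoplus_qH^0(\sP(q))$. As $Q_0=0$, the connecting map $k^\gamma\to H^1(\sO_C)$ is injective, hence bijective.

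Tensoring the syzygy sequence with $\sP(q)$ shows that $rp\in JP$ if and only if $\delta(r)$ vanishes in $H^1(\sS\otimes\sP(q))$. The kernel of $H^1(\sS(q))\to H^1(\sS\otimes\sP(q))$ is the image of $H^0(\sS(q))^{\oplus\gamma}$, which is the image of the cup product.
\end{proof}

\begin{prop}\label{prop:example}
Let $\operatorname{char}k\ne2$ and $R=k[x,y,z]/(x^4+y^4+z^4)$. Put $h=y^3+z^3$, and let $J$ be generated by
\[
f_1=x^3yz,\qquad f_2=xy^3z+z^2h,\qquad f_3=xyz^3-y^2h .
\]
Then $(J^{\bir})^{\bir}$ is strictly larger than $J^{\bir}$ in degree $8$.
\end{prop}

\begin{proof}
At a common zero of the $f_i$ on $C$ we would have $xyz=0$, and then $h=0$. This forces $x=0$ and $y=z$, which is impossible. So $J$ is $\m$-primary. We will use that $H^1(\sO(q))$ has dimension $3$, $1$, $0$ for $q=0$, $q=1$, $q\ge2$ respectively.

\emph{The syzygy bundle.} The vector $g=(x^2,y^2,z^2)$ is a nowhere vanishing syzygy of $f=(f_1,f_2,f_3)$. Since $\det\sS=\sO(-15)$, it gives an extension
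\[
0\to\sO(-7)\xrightarrow{g}\sS\to\sO(-8)\to0 .
\]
The quotient map sends a syzygy $s$ to the scalar $\lambda$ with $g\times s=\lambda f$. A splitting would give $g\times s=f$ for a vector $s$ of cubics, and hence $x^3yz\in(y^2,z^2)R$. This is false, since $R/(y^2,z^2)=k[x,y,z]/(x^4,y^2,z^2)$. So the extension class $\theta$ spans $H^1(\sO(1))$.

\emph{The first pre-closure.} It follows that $H^0(\sS(8))=R_1g$, and that $g\colon H^1(\sO(1))\to H^1(\sS(8))$ is zero. The cup product of Lemma~\ref{lem:cup} therefore vanishes for $q=8$, and $(J^{\bir})_8=J_8$.

By Serre duality we can choose $\xi\in H^1(\sO)$ and $\ell\in R_1$ with $\ell\xi\ne0$. The map $\delta$ is surjective in degrees $q\ge7$, because $H^1(\sO(q-5))=0$. So $g\xi=\delta(u)$ for some $u\in R_7$, and $u\in J^{\bir}$ by Lemma~\ref{lem:cup}.

\emph{The second pre-closure.} Let $J'=J+(u)$, with syzygy bundle $\sS'$ and connecting map $\delta'$. The bundle $\sS'$ is the extension of $\sO(-7)$ by $\sS$ with class $\pm\delta(u)=\pm g\xi$. Hence there is an extension
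\[
0\to\sO(1)\to\sS'(8)\to\sO\oplus\sO(1)\to0
\]
with class $(\theta,\pm\xi)$. As $\theta$ spans $H^1(\sO(1))$, we obtain
\[
H^1(\sS'(8))=H^1(\sO)\oplus H^1(\sO(1)).
\]
The subspace $\delta'(R_8)$ is the image of $H^1(\sS(8))$, which is the first summand.

There is a scalar $c\ne0$ with $c\theta\pm\ell\xi=0$. So $(c,\ell)$ lifts to a section $s$ of $\sS'(8)$. Choose a nonzero $\eta\in H^1(\sO)$ with $\ell\eta=0$. Then $s\eta=(c\eta,0)$ is nonzero, and equals $\delta'(w)$ for some $w\in R_8$. Thus $w\in(J')^{\bir}\subset(J^{\bir})^{\bir}$. But $w\notin J'$, so $w\notin J_8=(J^{\bir})_8$.
\end{proof}

\begin{prop}\label{prop:iterates}
Let $R$ be the cone over a smooth plane curve of degree $e\ge4$. For every $n\ge1$ there is an $\m$-primary ideal on which the $n$th and $(n+1)$st iterates of the birational pre-closure differ.
\end{prop}

\begin{proof}
Construct the modules $P_n$ of \ref{sss:Pn} from homogeneous generators, so that they are graded. For a graded module $M$, write $M^{\le j}$ for the submodule generated in degrees $\le j$. We claim that
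\begin{equation}\tag{$*$}
P_n^{\le0}=Rp,\qquad P_n^{\le j}/P_n^{\le j-1}\text{ is a direct sum of copies of }Q(1-j)\quad(j\ge1).
\end{equation}
This holds for $n=1$. The module $P_{n+1}$ is obtained by gluing a copy of $P(-j_i)$ to $P_n$ along each generator $g_i$ of degree $j_i\ge0$. Its submodule $P_{n+1}^{\le j}$ is obtained from $P_n^{\le j}$ by gluing only the copies with $j_i<j$. The elements $g_i$ concerned lie in $P_n^{\le j-1}$. So the $j$th quotient gains one direct summand $Q(1-j)$ for each $i$ with $j_i=j-1$. This proves $(*)$.

Suppose that the two iterates agree on all $\m$-primary ideals. Proposition~\ref{prop:ideals} shows that $p\in\tau^{n+1}(P_n)$ after localizing at $\m$. This also holds before localizing, because $\tau^{n+1}(P_n)$ is graded. Hence there is a pointed map $P_{n+1}\to P_n$, and $\tau^{n+1}=\tau^n$.

The graded submodule $M=\tau^n(P_n)$ thus contains $p$ and satisfies $\tau(M)=M$. So $p\in\tau^n(M)$, and there is a pointed map $\varphi\colon P_n\to M$, which we may take homogeneous of degree $0$. The degree $0$ endomorphisms of $P_n$ form a finite-dimensional algebra. By Fitting's lemma, for $\nu\gg0$ the module
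\[
N=\varphi^\nu(P_n)=\varphi^\nu(M)
\]
is a graded direct summand of $P_n$. It contains $p$, and $\tau(N)=N$ since it is a quotient of $M$.

Let $j$ be the largest degree of a minimal generator of $N$, and put $T=N/N^{\le j-1}$. Then $T_j\ne0$ and $\tau(T)=T$. Since $N$ is a summand, $T$ embeds in $P_n^{\le j}/P_n^{\le j-1}$. By $(*)$ it embeds in a free module $L$ generated in degree $j-1$, or in $L=R$ if $j=0$. Therefore $T\subset\tau(L)=\m^{e-2}L\subset\m^2L$. But $\m^2L$ is zero in degree $j$, a contradiction.
\end{proof}

\section{Big Cohen--Macaulay algebras}\label{sec:big}

\subsection{The algebra and its closure operation}

\subsubsection{}\label{sss:model}
Let $R$ be an admissible domain containing $\mathbf Q$. It need not be local, normal or Cohen--Macaulay. By a \emph{cdga} we mean a commutative differential graded $R$-algebra concentrated in degrees $\ge0$.

Choose a finite affine open cover $(U_i)$ of a projective resolution $Y$. For a nonempty set $\sigma$ of indices, let $U_\sigma$ be the intersection of the corresponding opens. Let $\Omega_\sigma$ be the $\mathbf Q$-algebra of polynomial differential forms on the simplex with vertex set $\sigma$. The families $\alpha_\sigma\in\sO(U_\sigma)\otimes_{\mathbf Q}\Omega_\sigma$ that are compatible with restriction to faces form a cdga $A$. This is the Thom--Whitney model of $\Gamma$: integration is a quasi-isomorphism from $A$ to the \v{C}ech complex \cite{Nav}. The construction is contravariant for morphisms and refinements of covers, and commutes with flat base change on $R$.

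\subsubsection{}
We kill the higher cohomology of $A$ by attaching cells in the manner of Sullivan \cite{Sul}; compare also To\"en's affine stacks \cite{Toe}. A \emph{hull} of $A$ is a cdga $\sB=\bigcup_nA_n$ with $H^i(\sB)=0$ for $i>0$, where
\[
A_0=A,\qquad A_{n+1}=A_n\otimes_{\mathbf Q}\Sym(V_n),\qquad dV_n\subset A_n,
\]
and each $V_n$ is a graded $\mathbf Q$-vector space in degrees $\ge0$.

Hulls exist: let $V_n$ have one basis element $y_z$ with $dy_z=z$ for each homogeneous cocycle $z\in A_n$ of positive degree. Fix a hull and put
\[
B=H^0(\sB),\qquad J^\natural=\ker(R\to B/JB).
\]
The inclusion $B\subset\sB$ is a quasi-isomorphism. So $B$ is an ordinary commutative $R$-algebra, and $R\to B$ factors through $\Gamma$ in $D(R)$.

\begin{thm}\label{thm:B}
Let $R$ be an excellent domain that contains $\mathbf Q$ and has a dualizing complex.
\begin{thmlist}
\item\label{B:closure} The operation $J\mapsto J^\natural$ does not depend on the resolution, the cover or the hull. It is idempotent, and $I^\natural J^\natural\subset(IJ)^\natural$.
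\item\label{B:base} If $R\to R'$ is a regular homomorphism to another such domain, for example a localization, then $J^\natural R'=(JR')^\natural$.
\item\label{B:BS} The ideal $J^\natural$ contains all iterates of the birational pre-closure of $J$. If $J$ is generated by $r$ elements, then $\overline{J^{r+s-1}}\subset(J^s)^\natural$ for all $s\ge1$.
\item\label{B:colon} Suppose that $x=(x_1,\dots,x_t)$ generates an ideal of height $t$. Then
\[
(x_1,\dots,x_{t-1}):x_t\subset(x_1,\dots,x_{t-1})^\natural .
\]
Moreover $(x)^\natural$ is the Koszul--Hironaka closure $\ker\bigl(R\to H_0(x;\Gamma)\bigr)$.
\item\label{B:CM} For every prime $\p$, we have $\p B_\p\ne B_\p$, and every system of parameters of $R_\p$ is a regular sequence on $B_\p$.
\item\label{B:rational} For a prime $\p$ the following are equivalent: $R_\p$ has rational singularities; $B_\p$ is faithfully flat over $R_\p$; every ideal $J$ of $R_\p$ satisfies $J^\natural=J$.
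\end{thmlist}
\end{thm}

\subsection{Proof of Theorem~\ref{thm:B}}
The point is that the cells lie in degrees $\ge0$, so attaching them cannot lower depth.

\begin{lem}\label{lem:cells}
Let $K\in D(R)$, and suppose that $H^j(K\Lo\Gamma)=0$ for $j<t$. Then $H^j(K\Lo B)=0$ for $j<t$, and $H^t(K\Lo\Gamma)\to H^t(K\Lo B)$ is injective.
\end{lem}

\begin{proof}
Suppose that $H^j(K\Lo A_n)=0$ for $j<t$. Filter $A_{n+1}$ by polynomial degree in $V_n$. The bottom term is $A_n$, and the successive quotients are direct sums of shifts $A_n[-s]$ with $s\ge0$. Hence $H^j(K\Lo(A_{n+1}/A_n))=0$ for $j<t$. The long exact sequence gives the vanishing for $A_{n+1}$, and the injectivity of $H^t(K\Lo A_n)\to H^t(K\Lo A_{n+1})$. Now pass to the union.
\end{proof}

\subsubsection{Proof of \ref{B:closure}}
A cdga map from $A$ to a cdga with no positive cohomology extends to any hull. Indeed, at each stage the images of the cocycles $dy$, for $y$ in a basis of $V_n$, are coboundaries. So any two hulls of $A$ map to each other, and they define the same operation.

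If $A\to A'$ is a quasi-isomorphism, the filtration used in Lemma~\ref{lem:cells} shows that $\sB\to A'\otimes_A\sB$ is one too. So $A'\otimes_A\sB$ is a hull of $A'$ with the same $H^0$. Any two choices of resolution and cover are dominated by a third, and the resulting maps of cdgas are quasi-isomorphisms by \ref{sss:facts}(b). This proves independence.

Idempotence and the inclusion for products follow from $J^\natural B=JB$.

\subsubsection{Proof of \ref{B:base}}
The base change of $Y$ is a resolution of $\Spec R'$, with model $A\otimes_RR'$. By flatness $\sB\otimes_RR'$ is a hull of this model, with $H^0$ equal to $B\otimes_RR'$. The kernel of $R\to B/JB$ commutes with flat base change.

\subsubsection{Proof of \ref{B:BS}}
The map $R\to B/JB=H^0(R/J\Lo B)$ factors through $H^0(R/J\Lo\Gamma)$. So $J^{\bir}\subset J^\natural$, and by idempotence the same holds for all iterates. The last assertion follows from the containment $\overline{J^{r+s-1}}\subset(J^s)^{\bir}$ of \cite[Prop.~4.8]{MMRS}.

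\subsubsection{Proof of \ref{B:colon}}
Let $K$ be the Koszul complex on $x$, placed in degrees $0,\dots,t$. We first check that $H^j(K\otimes\Gamma)=0$ for $j<t$. We may localize at a prime containing $x$, so let $R$ be local of dimension $d$ with normalized dualizing complex $D$. By \ref{sss:facts}(c),
\[
\RHom(K\otimes\Gamma,D)\simeq\Hom(K,\omega')[d].
\]
This complex lies in degrees $\le-d$, and its cohomology has support of dimension at most $d-t$. For a finitely generated module $M$, the complex $\RHom(M,D)$ lies in degrees $\ge-\dim M$. Dualizing again therefore puts $K\otimes\Gamma$ in degrees $\ge t$.

Lemma~\ref{lem:cells} now gives $H_i(x;B)=0$ for $i>0$. Since $H_1(x;B)$ surjects onto the kernel of $x_t$ on $B/(x_1,\dots,x_{t-1})B$, that kernel is zero. This proves the first assertion. The lemma also shows that $H_0(x;\Gamma)\to B/(x)B$ is injective, which proves the second.

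\subsubsection{Proof of \ref{B:CM}}
We may assume that $R$ is local, with maximal ideal $\m=\p$ and system of parameters $x_1,\dots,x_d$. As $R$ is a catenary domain, $(x_1,\dots,x_t)$ has height $t$ for each $t$. By the preceding proof, $x_t$ is a nonzerodivisor on $B/(x_1,\dots,x_{t-1})B$.

By \ref{sss:facts}(c) and local duality, $H^j_\m(\Gamma)$ vanishes for $j<d$, and $H^d_\m(\Gamma)=(\omega')^\vee\ne0$. Lemma~\ref{lem:cells}, applied to $K=\RG_\m(R)$, gives $H^d_\m(B)\ne0$. This module is a colimit of the quotients $B/(x_1^n,\dots,x_d^n)B$, so $\m B\ne B$.

\subsubsection{Proof of \ref{B:rational}}
Again let $R$ be local. If $R\simeq\Gamma$, Lemma~\ref{lem:cells} applies with $t=0$ to every module $K$. It shows that $\operatorname{Tor}_1(K,B)=0$ and that $K\to K\otimes B$ is injective. So $B$ is faithfully flat. Faithful flatness implies $J^\natural=J$ for all $J$.

Finally, suppose that $J^\natural=J$ for all $J$. Then $R$ is Cohen--Macaulay by \ref{B:colon}. The maps $R/J\to B/JB$ are injective, hence so is $H^d_\m(R)\to H^d_\m(B)$. This map factors through $H^d_\m(\Gamma)$. By local duality $\omega'=\omega$, and dualizing gives $R\simeq\Gamma$. \qed

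\begin{rem}
Theorem~\ref{thm:main} gives no criterion for rings that are not Cohen--Macaulay. We also do not determine when the union of the iterates of $J^{\bir}$ equals $J^\natural$.
\end{rem}

\begin{thebibliography}{MMRS}
\small
\bibitem[AB]{AB} M.~Auslander, R.-O.~Buchweitz, \emph{The homological theory of maximal Cohen--Macaulay approximations}, M\'em. Soc. Math. France 38 (1989).
\bibitem[Bre]{Bre} H.~Brenner, \emph{Tight closure and projective bundles}, J. Algebra 265 (2003).
\bibitem[CR]{CR} A.~Chatzistamatiou, K.~R\"ulling, \emph{Vanishing of the higher direct images of the structure sheaf}, Compos. Math. 151 (2015).
\bibitem[Die]{Die} S.~Diembeck, \emph{Birational derived splinters and descendability}, arXiv:2612.10790.
\bibitem[EMRS]{EMRS} N.~Epstein, P.~McDonald, R.~R.G., K.~Schwede, \emph{Closure operations induced via resolutions of singularities in characteristic zero}, arXiv:2502.05554.
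\bibitem[ER]{ER} N.~Epstein, R.~R.G., \emph{Closure-interior duality over complete local rings}, Rocky Mountain J. Math. 51 (2021).
\bibitem[HH]{HH} M.~Hochster, C.~Huneke, \emph{Infinite integral extensions and big Cohen--Macaulay algebras}, Ann. of Math. 135 (1992).
\bibitem[Hoc]{Hoc} M.~Hochster, \emph{Cyclic purity versus purity in excellent Noetherian rings}, Trans. Amer. Math. Soc. 231 (1977).
\bibitem[IMSW]{IMSW} S.~Iyengar, L.~Ma, K.~Schwede, M.~Walker, \emph{Maximal Cohen--Macaulay complexes and their uses: a partial survey}, in Commutative Algebra, Springer, 2021.
\bibitem[KSS]{KSS} S.~Kov\'acs, K.~Schwede, K.~Smith, \emph{The canonical sheaf of Du Bois singularities}, Adv. Math. 224 (2010).
\bibitem[Lip]{Lip} J.~Lipman, \emph{Desingularization of two-dimensional schemes}, Ann. of Math. 107 (1978).
\bibitem[MMRS]{MMRS} L.~Ma, P.~McDonald, R.~R.G., K.~Schwede, \emph{The Brian\c{c}on--Skoda theorem for pseudo-rational and Du Bois singularities and uniformity in excellent rings}, arXiv:2510.11540.
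\bibitem[Mur]{Mur} T.~Murayama, \emph{Relative vanishing theorems for $\mathbf Q$-schemes}, Algebr. Geom. 12 (2025).
\bibitem[Nav]{Nav} V.~Navarro Aznar, \emph{Sur la th\'eorie de Hodge--Deligne}, Invent. Math. 90 (1987).
\bibitem[Pre]{Pre} M.~Prest, \emph{Purity, spectra and localisation}, Cambridge Univ. Press, 2009.
\bibitem[Rob]{Rob} P.~Roberts, \emph{Cohen--Macaulay complexes and an analytic proof of the new intersection conjecture}, J. Algebra 66 (1980).
\bibitem[RVS]{RVS} S.~Rodr\'iguez-Villalobos, K.~Schwede, \emph{Thresholds of singularities in characteristic zero}, arXiv:2608.30290.
\bibitem[Sch]{Sch} H.~Schoutens, \emph{Canonical big Cohen--Macaulay algebras and rational singularities}, Illinois J. Math. 48 (2004).
\bibitem[Sul]{Sul} D.~Sullivan, \emph{Infinitesimal computations in topology}, Publ. Math. IH\'ES 47 (1977).
\bibitem[Tem]{Tem} M.~Temkin, \emph{Desingularization of quasi-excellent schemes in characteristic zero}, Adv. Math. 219 (2008).
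\bibitem[To\"e]{Toe} B.~To\"en, \emph{Champs affines}, Selecta Math. 12 (2006).
\end{thebibliography}

\end{document}
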